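\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cO{\mathcal O}
\def\oc{\circledast}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Hess{\operatorname{Hess}}
\newcommand{\norm}[1]{\|#1\|}

\title[Nonlinear subordination and inverse problems]{Optimal stability for sources, coefficients and initial states of fully nonlinear time-fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fully nonlinear diffusion equations of order $\alpha\in(0,1]$ in time, with large Sobolev data. The equation is analytic in the solution and its derivatives, but not in the space variable. Under a convexity condition, which is automatic when the principal part is the Laplacian, we prove that one boundary flux on an arbitrarily short time interval determines a source, a coefficient or the initial state. No interior snapshot is used. The stability is logarithmic, with an optimal exponent that does not depend on $\alpha$. If the unknown is given near the boundary, an arbitrarily small part of each boundary component suffices. The main tool is a nonlinear subordination principle, which turns the equation into a wave equation with Volterra memory.
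\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Settings}
Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain with outer normal $\nu$. For $\alpha\in(0,1)$ the Caputo derivative is
$$\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\,\partial_t\int_0^t\frac{u(t')-u(0)}{(t-t')^\alpha}\,dt',$$
and $\partial^1_t=\partial_t$. Writing $Ju=(\partial_x^\kappa u)_{|\kappa|\le2}$, we study, for $\alpha\in(0,1]$,
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\partial_t^\alpha u=F(x,f(x),t^\alpha,Ju)&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The known real function $F(x,a,\zeta,\xi)$ is defined for $x\in\overline\Omega$ and all real $a$, $\zeta$, $\xi=(\xi_\kappa)_{|\kappa|\le2}$. We assume:
\begin{itemize}
\item[(F1)] near each compact set, $F$ extends to complex $(\zeta,\xi)$ as a $C^\infty$ function which is holomorphic in $(\zeta,\xi)$;
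\item[(F2)] $\sum_{|\kappa|=2}\partial_{\xi_\kappa}F\,\eta^\kappa>0$ for all $\eta\in\R^d\setminus\{0\}$;
\item[(F3)] $F(x,0,\zeta,0)=0$.
\end{itemize}
A \emph{solution} is a function $u\in C([0,T];C^2(\overline\Omega))$ with $\partial_t^\alpha u\in C([0,T]\times\overline\Omega)$. Our aim is to recover $f$ or $u_0$ from $\partial_\nu u$ on $(0,T)\times\Lambda$, where $\Lambda\subset\partial\Omega$ is open. Typical right-hand sides, with $b_0$, $b$, $\mathsf D$ analytic in $t^\alpha$, $u$, $\nabla u$, are:
\begin{itemize}
\item[(E1)] $\Delta u+b(x,u,\nabla u)+b_0(t^\alpha)f(x)$, where $b(x,0,0)=0$ and $b_0(0)\neq0$. This includes the Allen--Cahn and Burgers equations with a source.
\item[(E2)] $\operatorname{div}(\mathsf D(u)\nabla u)+f(x)$ with $\mathsf D>0$, as in nonlinear heat conduction and filtration.
\item[(E3)] $\Delta u+f(x)(\frac14-u^2)$. This is the Fisher--KPP equation for $u+\frac12$, with growth rate $f$.
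\end{itemize}

\subsection{A short review of earlier work}
For linear equations with time-independent coefficients, uniqueness of a source from local data is known, see e.g. \cite{JLLY}. Kian, Soccorsi and Triki \cite{KST} proved logarithmic stability for $f$ and $u_0$ in $\partial_t^\alpha u-\Delta u=g(t)f(x)$, from the flux on all of $(0,\infty)\times\partial\Omega$. Their exponent is smaller than the a priori Sobolev index, and it tends to zero with $\alpha$. Their paper is the starting point of this one. Such arguments rest on a Laplace transform in time, which does not apply to \eqref{ibvp}.

The usual tool for nonlinear parabolic equations is the method of Bukhgeim and Klibanov \cite{BK,IY1}. It requires the whole state $u(t_0,\cdot)$ at a time $t_0>0$, and so do its half-order versions, e.g. \cite{HK}. The results on spatial coefficients in semilinear subdiffusion in \cite{JK,KR} also use data throughout $\Omega$. The case $t_0=0$ is a long-standing difficulty even when $\alpha=1$, see \cite{IY3,CK}. For \emph{linear} autonomous equations it can be handled by passing to a wave equation \cite{K1,MY,IY3}. That passage is the subordination principle \cite{Ba}, which is a linear statement, also in its recent forms \cite{KL}. For nonlinear equations with $\alpha=1$, uniqueness of a coefficient without snapshots is known in one dimension \cite{RC}, and logarithmic stability of the initial state follows from parabolic Carleman estimates \cite{K2}. The latter argument is not available for $\alpha<1$, where the initial state acts as a source at all later times.

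We show that subordination survives the nonlinearity. The use of a Laplace transform in a negative power of $t$ to turn products into convolutions is borrowed from Borel summation for nonlinear equations \cite{CT}. On the hyperbolic side we adapt the method of \cite{IY2}, which was extended to convolution memory in \cite{CLY}.

\subsection{The direct problem}
Fix an integer $k\ge d+10$ and $M\ge1$. We call $(f,u_0)\in H_0^k(\Omega)\times H^{k+2}_0(\Omega)$ \emph{admissible} if both norms are at most $M$. Put
$$\beta=\frac\alpha2,\quad\delta=1-\beta,\quad\gamma=\frac1\delta,\quad c_*=\beta^{-\beta}\delta^{-\delta},\quad\rho=\rho(t)=(c_*t^\beta)^{-\gamma}.$$
Let $\varpi$ be the law of $\sin\phi/(c_*\sin^\beta(\beta\phi)\sin^\delta(\delta\phi))\in(0,1]$, where $\phi$ is uniform on $(0,\pi)$. Kanter's representation of the positive stable law \cite{Ka} gives
\begin{equation}\label{kanter}
n(r):=\int\theta^r\,d\varpi(\theta)=\frac{c_*^{-r}\,\Gamma(1+r)}{\Gamma(1+\beta r)\Gamma(1+\delta r)},\qquad\re r>-1.
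\end{equation}
It also shows that the subordination operator of \cite{Ba} can be written as
\begin{equation}\label{sub}
\cS y(t)=\rho\int_0^\infty e^{-\rho b}(Ky)(b^\delta)\,db,\qquad Ky(s)=\int y(\theta s)\,d\varpi(\theta).
\end{equation}
Thus $\cS s^r=m(r)t^{\beta r}$ with $m(r)=\Gamma(1+r)/\Gamma(1+\beta r)$. The Laplace transform of $\cS y$ is $p^{\beta-1}\tilde y(p^\beta)$, so $\partial_t^\alpha\cS y=\cS y''$ whenever $y\in C_c^2([0,\infty))$ and $y'(0)=0$. We define a bilinear product of polynomials in $s$ by
$$s^r\oc s^{r'}=\frac{m(r)m(r')}{m(r+r')}\,s^{r+r'},\qquad\text{so that}\qquad\cS(y\oc z)=\cS y\,\cS z.$$
The polynomial $\zeta_*=s^2/m(2)$ satisfies $\cS\zeta_*=t^\alpha$.

Given $S\ge1$, let $X^n$ consist of the functions $y\in\bigcap_{j\le n}C^j([0,2S];H^{n-j}(\Omega))$ whose $s$-derivatives of odd order vanish at $s=0$. Set
$$|y(s)|_n=\sum_{j\le n}\norm{\partial_s^jy(s)}_{H^{n-j}(\Omega)},\qquad\norm y_{n,\lambda}=\max_{0\le s\le 2S}e^{-\lambda s^\gamma}|y(s)|_n .$$
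We prove in Appendix A that $\oc$ extends continuously to $X^k$, and that for every $y\in X^{k+2}$ the series
\begin{equation}\label{series}
F^\oc[f,y]=\sum_lF_l\,h^{\oc l},\quad h=\big(\zeta_*,Jy-Jy(0)\big),\quad F_l=\tfrac1{l!}\,\partial^l_{(\zeta,\xi)}F(x,f,0,Jy(0)),
\end{equation}
converges in $X^k$. Here $l$ is a multi-index. Let $\chi\in C_c^\infty([0,2S))$ be equal to $1$ on $[0,S]$.

\begin{proposition}[Nonlinear subordination]\label{pr-fwd}
Let $S\ge1$. There are $C,T_0>0$ such that the following holds for all admissible $(f,u_0)$.

{\rm i)} The problem
\begin{equation}\label{wave}
\partial_s^2y=F^\oc[f,y]\ \text{ in }(0,2S)\times\Omega,\qquad y|_{\partial\Omega}=0,\qquad y(0)=u_0,
\end{equation}
has a unique solution in $X^{k+2}$, and $\norm y_{k+2,0}+\norm{\partial_\nu y}_{H^{k+1}(0,2S;L^2(\partial\Omega))}\le C$.

{\rm ii)} For $T\le T_0$, problem \eqref{ibvp} has a unique solution $u$. It is H\"older continuous on $[0,T]\times\overline\Omega$, uniformly in the data, and
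\begin{equation}\label{approx}
\norm{u(t)-u_0}_{C^2(\overline\Omega)}\le Ct^\alpha,\qquad\norm{u(t)-\cS(\chi y)(t)}_{C^2(\overline\Omega)}\le Ce^{-S^\gamma\rho(t)/2}.
\end{equation}
\end{proposition}

It is essential that $S$ is arbitrary. The mechanism is that multiplication by $t^\alpha$ corresponds to a Volterra operator in $s$ of order $\alpha-2\le-1$. For this reason even a fully nonlinear equation becomes a perturbation of a linear wave equation.

\subsection{Inverse problems}
Let $(f_1,u_{0,1})$ and $(f_0,u_{0,0})$ be admissible, and let $u_1$, $u_{\bullet}$ be corresponding solutions on $[0,T]$, where $T>0$ is arbitrary. Put $W=u_1-u_\bullet$ and
$$(f_\theta,u_{0,\theta})=\theta(f_1,u_{0,1})+(1-\theta)(f_0,u_{0,0}).$$
Define a Riemannian metric $g$ on $\overline\Omega$ by
$$\sum g^{ij}\eta_i\eta_j=\int_0^1\sum_{|\kappa|=2}\partial_{\xi_\kappa}F(x,f_\theta,0,Ju_{0,\theta})\,\eta^\kappa\,d\theta .$$
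We assume that there is a function $\psi$ with
\begin{equation}\label{G}
\norm\psi_{C^3(\overline\Omega)}\le M,\qquad\Hess_g\psi\ge3g,\qquad|\nabla\psi|_g\ge1,
\end{equation}
and that one of the following holds, $\nu_g$ being the outer normal for $g$:
\begin{itemize}
\item[(a)] $\Lambda$ contains $\{x\in\partial\Omega:\partial_{\nu_g}\psi>0\}$;
\item[(b)] $\Lambda$ meets each component of $\partial\Omega$, and the two admissible pairs coincide where $\operatorname{dist}(x,\partial\Omega)<1/M$.
\end{itemize}
If $g$ is a fixed multiple of the Euclidean metric, then \eqref{G} holds for large $M$, with $\psi$ a multiple of $|x-x_0|^2$ and $x_0\notin\overline\Omega$. This covers (E1), (E3), and (E2) with zero initial state. Finally, let $\varepsilon\in(0,\frac12]$ satisfy
$$\norm{\partial_\nu W}_{L^2((0,T)\times\Lambda)}\le\varepsilon .$$
The constants below depend only on $\Omega,\Lambda,F,\alpha,k,M,T$.

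\begin{theorem}\label{thm1}
Suppose that $u_{0,1}=u_{0,0}=u_0$ and that $\big|\int_0^1\partial_aF(x,f_\theta,0,Ju_0)\,d\theta\big|\ge1/M$ in $\Omega$. Then
$$\norm{f_1-f_0}_{L^2(\Omega)}\le C\,|\ln\varepsilon|^{-k}.$$
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $f_1=f_0$. Then
$$\norm{u_{0,1}-u_{0,0}}_{H^1(\Omega)}\le C\,|\ln\varepsilon|^{-(k+1)}.$$
\end{theorem}

In particular, equal fluxes imply equal unknowns. To our knowledge this uniqueness is new for nonlinear equations with $\alpha<1$ and $d\ge2$, and in Theorem \ref{thm1} it is new for $\alpha=1$ as well. Neither exponent can be improved.

\begin{proposition}\label{pr-opt}
Let $F=\Delta u+f$, $\Lambda=\partial\Omega$ and $(f_0,u_{0,0})=0$. In each theorem there is a sequence of admissible data, supported in a fixed ball, for which $\varepsilon=\norm{\partial_\nu W}_{L^2((0,T)\times\partial\Omega)}$ tends to $0$ and the reverse inequality holds with some $C>0$.
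\end{proposition}

The theorems do not contain those of \cite{KST}, which allow a nonanalytic time factor and small $k$. We also leave open the case of an arbitrary $\Lambda$ with no information near the boundary.

\subsection{Outline}
Section 2 proves the two theorems and Proposition \ref{pr-opt}. Appendix A develops the product $\oc$ and proves Proposition \ref{pr-fwd}. Appendix B contains three quantitative continuation results. We write $A\lesssim B$ for $A\le CB$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Preliminaries}
We may assume that $\varepsilon$ is small, since the unknowns are bounded. Fix
$$S_0=1+\sqrt{4M+2},\qquad B=4S_0^\gamma/\beta,\qquad S=(2B)^\delta\ge S_0 .$$
We may also assume $T\le T_0$. Let $y_1,y_0$ be the two solutions of \eqref{wave} and let $w=y_1-y_0$. Set $\Lambda'=\Lambda$ in case (a) and $\Lambda'=\partial\Omega$ in case (b).

\emph{The flux of $w$.} There are $\theta_0>0$ and $t_1\gtrsim|\ln\varepsilon|^{-1/(2\alpha)}$ such that
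$$\norm{\partial_\nu W}_{L^2((0,t_1)\times\Lambda')}\lesssim\varepsilon^{\theta_0}.$$
This is trivial in case (a), and it is Lemma \ref{collar} in case (b). Let $N=\theta_0|\ln\varepsilon|/B$ and define $t_N$ by $\rho(t_N)=N$. Then $t_N\asymp N^{-(2-\alpha)/\alpha}$, so $t_N\le t_1$ for small $\varepsilon$. By \eqref{approx},
$$\norm{\cS(\chi\partial_\nu w)}_{L^2((0,t_N)\times\Lambda')}\lesssim e^{-BN}.$$
Moreover $\chi\partial_\nu w$ is bounded in $H^{k+1}(\R_+;L^2(\Lambda'))$. Lemma \ref{inversion} and interpolation therefore yield
\begin{equation}\label{flux}
\norm{\partial_\nu w}_{H^j(0,S_0;L^2(\Lambda'))}\lesssim|\ln\varepsilon|^{-(k+1-j)},\qquad j=0,1.
\end{equation}

\emph{The equation for $w$.} Put $y_\theta=y_0+\theta w$ and differentiate the series $F^\oc[f_\theta,y_\theta]$ term by term in $\theta$. Integrating over $\theta$, we get
$$\partial_s^2w=\sum_{|\kappa|\le2}C_\kappa\oc\partial^\kappa w+(f_1-f_0)C_*,$$
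where $C_\kappa$ and $C_*$ are the averages over $\theta\in[0,1]$ of $(\partial_{\xi_\kappa}F)^\oc[f_\theta,y_\theta]$ and $(\partial_aF)^\oc[f_\theta,y_\theta]$. They are bounded in $X^k$. The coefficients $C_\kappa(0)$, $|\kappa|=2$, are those which define $g$. With $P=\partial_s^2-\Delta_g$ and $c_\kappa=C_\kappa-C_\kappa(0)$, this becomes
\begin{equation}\label{diff}
Pw=Qw+\sum_{|\kappa|\le2}c_\kappa\oc\partial^\kappa w+(f_1-f_0)C_*,
\end{equation}
where $Q$ is a first order operator in $x$ with bounded, $s$-independent coefficients.

For functions of $(s,x)$ we write $H\preceq H'$ if
$$\int_0^\sigma|H(s,x)|^2ds\le C\int_0^\sigma|H'(s,x)|^2ds\qquad\text{for all }x\in\Omega,\ \sigma\le S_0 .$$
Lemma \ref{memory} states that
\begin{equation}\label{mem}
s^{-1}(c_\kappa\oc q)\preceq\int_0^sq,\qquad s^{-1}\partial_s(c_\kappa\oc q)\preceq q,\qquad q\in X^k .
\end{equation}
We shall apply Theorem \ref{obs}, which bounds the initial energy of $z$ by its flux provided that
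\begin{equation}\label{hyp}
Pz=H_1+sH_2,\quad H_1\preceq|z|+|\nabla_{s,x}z|+|\partial_sz(0,\cdot)|,\quad H_2\preceq\Big|\nabla_x^2\int_0^sz\Big| .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
Here $w(0)=0$. Let $z=\partial_sw$. Then $w=\int_0^sz$, $z(0)=0$ and $\partial_sz(0)=(f_1-f_0)C_*(0)$, with $|C_*(0)|\ge1/M$. Differentiating \eqref{diff}, we find
$$Pz=Qz+\sum_\kappa\partial_s(c_\kappa\oc\partial^\kappa w)+(f_1-f_0)\partial_sC_* .$$
The last term is $O(|\partial_sz(0)|)$. By the second bound in \eqref{mem}, the terms with $|\kappa|=2$ have the form $sH_2$. The terms with $|\kappa|\le1$ belong to $H_1$, since $\int_0^sq\preceq q$. Hence \eqref{hyp} holds, and Theorem \ref{obs} gives
$$\norm{f_1-f_0}_{L^2(\Omega)}\lesssim\norm{\partial_s\partial_\nu w}_{L^2((0,S_0)\times\Lambda')} .$$
We conclude by \eqref{flux} with $j=1$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Take $z=w$, so that $\partial_sz(0)=0$ and $z(0)=u_{0,1}-u_{0,0}$. The last term of \eqref{diff} vanishes, and the first bound in \eqref{mem} gives \eqref{hyp}. The result follows from Theorem \ref{obs}, Poincar\'e's inequality and \eqref{flux} with $j=0$. \qed

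\subsection{Proof of Proposition \ref{pr-opt}}
Fix concentric balls $\mathcal B'\Subset\mathcal B\Subset\Omega$. For large $N$ choose $\chi_N\in C_c^\infty(\mathcal B)$, equal to $1$ on $\mathcal B'$, with $|\partial^\kappa\chi_N|\le(CN)^{|\kappa|}$ for $|\kappa|\le4N$ \cite[Theorem 1.4.2]{Ho}. Let $\phi=\chi_N\cos(ANx_1)$, with $A$ to be fixed, and $a_j=\norm{|\xi|^j\hat\phi}_{L^2}$. Then $a_0\asymp1$, $a_1/a_0\ge cAN$ with $c$ independent of $A$, and $a_{4N}\le(C_AN)^{4N}$. The ratios $a_{j+1}/a_j$ increase with $j$, so they lie between $cAN$ and $C_A'N$ for $j\le3N$. Thus $\phi_N=\Delta^N\phi/a_{2N}$ satisfies $\norm{\phi_N}_{H^j}\asymp N^j$ for each fixed $j$.

Let $\re p=1$. Outside $\mathcal B$, the Dirichlet resolvent satisfies
$$(p^\alpha-\Delta)^{-1}\Delta^N\phi=p^{\alpha N}(p^\alpha-\Delta)^{-1}\phi .$$
By the standard exponential decay of the resolvent away from $\mathcal B$, there is $c_1>0$ such that
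$$\norm{\partial_\nu(p^\alpha-\Delta)^{-1}\phi_N}_{L^2(\partial\Omega)}\lesssim\frac{|p|^{\alpha N}e^{-2c_1|p|^{\alpha/2}}}{(cAN)^{2N}}\le e^{-N}e^{-c_1|p|^{\alpha/2}},$$
once $A$ is large. Take $f_1=c'N^{-k}\phi_N$, or $u_{0,1}=c'N^{-k-2}\phi_N$, with $c'$ small. The Laplace transform of $W$ is $(p^\alpha-\Delta)^{-1}(p^{-1}f_1+p^{\alpha-1}u_{0,1})$, so Plancherel's theorem gives $\varepsilon\lesssim e^{-N}$. Since $\norm{f_1}_{L^2}\asymp N^{-k}$, respectively $\norm{u_{0,1}}_{H^1}\asymp N^{-k-1}$, the claim follows. \qed

\appendix
\section{Proof of Proposition \ref{pr-fwd}}

\subsection{The product}
Let $D=s\partial_s$. On polynomials, $\oc$ is commutative and associative with unit $1$. Vandermonde's identity gives
\begin{equation}\label{leib}
s^j\partial_s^j(y\oc z)=\sum_{i+i'=j}\binom ji(s^i\partial_s^iy)\oc(s^{i'}\partial_s^{i'}z).
\end{equation}
In particular $D$ is a derivation. The next two formulas are checked on monomials with the Beta integral. First,
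\begin{equation}\label{zeta}
\zeta_*\oc q=\beta s\int_0^s\cR q,\qquad\cR q(s)=\frac1{\Gamma(1-\alpha)}\int_0^1\frac{q(\theta^\beta s)\,d\theta}{\theta^{1-\alpha}(1-\theta)^{\alpha}},
\end{equation}
with $\cR=\mathrm{Id}$ if $\alpha=1$. Consequently $D(\zeta_*\oc q)=\zeta_*\oc q+\beta s^2\cR q$. Second, if $y$ is even and $y(0)=0$, then
\begin{equation}\label{flat}
y=\zeta_*\oc y^\flat,\qquad y^\flat(s)=\frac1{\Gamma(\alpha)}\int_0^1(1-\theta)^{\alpha-1}y''(\theta^\beta s)\,d\theta .
\end{equation}
We also note that, by \eqref{kanter},
\begin{equation}\label{invK}
\frac1{n(r)}=(1+r)\int_0^1\omega(\vartheta)^r\,d\vartheta,\qquad\omega(\vartheta)=c_*\vartheta^\beta(1-\vartheta)^\delta\le1 .
\end{equation}

\begin{lemma}\label{basic}
Let $i,i'\ge0$ be integers. There is a finite measure $\mu$ on the set $\{a,a'\ge0:\ a^\gamma+a'^\gamma\le1\}$, with $\int a'^{-1/2}d\mu<\infty$, such that
$$\big|(s^i\partial_s^iy)\oc(s^{i'}q)\big|(s)\le s^{i+i'}\int\norm y_{C^{i+4}([0,as])}\,|q(a's)|\,d\mu(a,a')$$
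for all even polynomials $y$, all polynomials $q$ and all $s\in[0,2S]$.
\end{lemma}

\begin{proof}
For $r\ge3$ we have $\delta r>1$. With $\mathrm B$ the Beta function,
$$(1+r+r')\frac{\Gamma(1+\delta r)\Gamma(1+\delta r')}{\Gamma(1+\delta r+\delta r')}=\delta r\,\mathrm B(\delta r,1+\delta r')+r(\delta r-1)\,\mathrm B(\delta r-1,1+\delta r').$$
Combine this with $m(r)=c_*^rn(r)\Gamma(1+\delta r)$ and \eqref{invK}. For polynomials $Y=O(s^3)$ and $z$ we obtain
\begin{equation}\label{rep}
(Y\oc z)(s)=\int\delta(DY)(as)\,z(a's)\,d\mu_1+\int(\delta D^2Y-DY)(as)\,z(a's)\,d\mu_2 .
\end{equation}
Here $\mu_j$ is the image of $\theta^{-j}d\theta\,d\vartheta\,d\varpi(\theta_1)\,d\varpi(\theta_2)$, on $(0,1]^4$, under the map
$$a=\theta_1\theta^\delta\omega(\vartheta),\qquad a'=\theta_2(1-\theta)^\delta\omega(\vartheta).$$
Clearly $a^\gamma+a'^\gamma\le1$. Also $\int a^3a'^{-1/2}d\mu_j<\infty$, because $3\delta>1$ and $n(-1/2)<\infty$.

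Write $y=y(0)+y''(0)s^2/2+y_*$ and $Y=s^i\partial_s^iy_*$. For $l\le2$, Taylor's formula gives $|D^lY(\sigma)|\lesssim\sigma^{\max(i,3)}\norm y_{C^{i+4}([0,\sigma])}$. So \eqref{rep} gives the required bound for $y_*$. The quadratic term is present only if $i\le2$, and it is handled by \eqref{zeta}, with $a=0$. The constant term is present only if $i=0$, and it contributes an atom at $(0,1)$.
\end{proof}

Even polynomials in $s$ with coefficients in $C^\infty(\overline\Omega)$ are dense in $X^k$, by even reflection, mollification and the Weierstrass theorem. Functions of $x$ alone act by ordinary multiplication. The next lemma therefore extends $\oc$ to $X^k$, with a gain of one derivative in $s$.

\begin{lemma}\label{algebra}
If $y,z\in X^k$ vanish at $s=0$, then, with $C$ independent of $\lambda\ge0$,
$$\norm{y\oc z}_{k,\lambda}+\norm{\partial_s(y\oc z)}_{k,\lambda}\le C\norm y_{k,\lambda}\norm z_{k,\lambda}.$$
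\end{lemma}

\begin{proof}
It suffices to treat polynomials. Let $j+|\kappa|\le k+1$ and $|\kappa|\le k$. By \eqref{leib}, $s^j\partial_s^j\partial^\kappa(y\oc z)$ is a linear combination of terms
$$(s^i\partial_s^i\partial^{\kappa_1}y)\oc(s^{i'}\partial_s^{i'}\partial^{\kappa_2}z),\qquad i+i'=j,\quad\kappa_1+\kappa_2=\kappa .$$
We must bound each of them in $L^2(\Omega)$ by $Cs^je^{\lambda s^\gamma}\norm y_{k,\lambda}\norm z_{k,\lambda}$. By symmetry we may assume $i+|\kappa_1|\le i'+|\kappa_2|$. Then $i+|\kappa_1|+4+d/2<k$, as $k\ge d+10$.

If $i'+|\kappa_2|\le k$, apply Lemma \ref{basic}. Estimate the first factor in $L^\infty(\Omega)$ by Sobolev embedding and the second in $L^2(\Omega)$, and use $e^{\lambda(as)^\gamma}e^{\lambda(a's)^\gamma}\le e^{\lambda s^\gamma}$.

Otherwise $i=0$, $\kappa_1=0$ and $j\ge1$. With $q=\partial_s^{j-1}\partial^\kappa z$, formula \eqref{flat} turns the term into
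$$y\oc(D-j+1)(s^{j-1}q)=y^\flat\oc(D-j-1)(\zeta_*\oc s^{j-1}q).$$
By \eqref{zeta}, the last factor equals $s^{j+1}\tilde q$ with $\norm{\tilde q}_{0,\lambda}\lesssim\norm q_{0,\lambda}\le\norm z_{k,\lambda}$. Lemma \ref{basic} applies to $y^\flat$, since $6+d/2<k$.
\end{proof}

\begin{lemma}\label{memory}
Let $c,q\in X^k$ with $c(0)=0$. Then $s^{-1}(c\oc q)\preceq\int_0^sq$ and $s^{-1}\partial_s(c\oc q)\preceq q$, with constants depending only on a bound for $\norm c_{k,0}$.
\end{lemma}

\begin{proof}
Since $X^k\subset C^7([0,2S]\times\overline\Omega)$, we may treat polynomials at a fixed $x$. Dilation by $a'\le1$ has norm at most $a'^{-1/2}$ on $L^2(0,\sigma)$. So Lemma \ref{basic} gives $s^{-i'}(y\oc s^{i'}\tilde q)\preceq\tilde q$ for any polynomial $\tilde q$ and any even $y$ bounded in $C^4$. We use this with $y=c^\flat$ and $y=Dc^\flat$.

By \eqref{zeta}, $\zeta_*\oc q=s\tilde q$ with $\tilde q=\beta\int_0^s\cR q$. For $\alpha<1$, $\tilde q$ is the average of $\int_0^{\theta^\beta s}q$ against a multiple of $\theta^{\beta-1}(1-\theta)^{-\alpha}d\theta$. Hence $\tilde q\preceq\int_0^sq$, which is obvious for $\alpha=1$. As $c\oc q=c^\flat\oc(s\tilde q)$, the first bound follows. For the second, write
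$$D(c\oc q)=Dc^\flat\oc(\zeta_*\oc q)+c^\flat\oc D(\zeta_*\oc q).$$
By \eqref{zeta} and Hardy's inequality, $s^{-2}(\zeta_*\oc q)\preceq q$ and $s^{-2}D(\zeta_*\oc q)\preceq q$. Thus $s^{-2}D(c\oc q)\preceq q$.
\end{proof}

\subsection{The wave equation}
Let $\eta_\lambda=\int_0^\infty e^{-\lambda s^\gamma}ds$, which tends to $0$ as $\lambda\to\infty$. Since $\gamma\ge1$, we have
$$\int_0^se^{\lambda\sigma^\gamma}d\sigma\le\eta_\lambda e^{\lambda s^\gamma}.$$
Hence $\norm y_{k,\lambda}\le\eta_\lambda\norm{\partial_sy}_{k,\lambda}$ if $\partial_s^jy(0)=0$ for all $j\le k$.

The Taylor coefficients of a product at $s=0$ are given by the rule for polynomials. So a product $\Pi=h_1\oc\dots\oc h_l$ of elements of $X^k$ vanishing at $s=0$ has the above property when $l\ge k$. By induction and Lemma \ref{algebra}, for $l\ge2$ and $\eta_\lambda\le1$,
\begin{equation}\label{powers}
\norm\Pi_{k,\lambda}+\norm{\partial_s\Pi}_{k,\lambda}\le C^l\eta_\lambda^{(l-k)_+}\prod_i\norm{h_i}_{k,\lambda}.
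\end{equation}
By (F1), Cauchy's inequalities and the chain rule, $\norm{F_l}_{H^k}\le C^{|l|+1}$. Taking $\lambda$ large in \eqref{powers}, we see that \eqref{series} converges in $X^k$, uniformly for bounded $(f,y)$. The same argument applies to the derivatives of $F$, and it justifies the termwise differentiation in Section 2.1.

Let $\cL=\sum_\kappa\partial_{\xi_\kappa}F(x,f,0,Ju_0)\partial^\kappa$. This operator is elliptic, with coefficients in $H^k(\Omega)$. For $y(0)=u_0$ put
$$\cN(y)=F^\oc[f,y]-\cL y=F(x,f,0,Ju_0)-\cL u_0+\partial_\zeta F(x,f,0,Ju_0)\,\zeta_*+\sum_{|l|\ge2}F_lh^{\oc l}.$$
If $y,\bar y$ start from $u_0$ and have $\norm\cdot_{k+2,\lambda}$-norm at most $R$, and if $\lambda\ge\lambda(R)$, then \eqref{powers} gives
\begin{equation}\label{lip}
\norm{\partial_s\cN(y)}_{k,\lambda}\le C_R,\qquad\norm{\partial_s(\cN(y)-\cN(\bar y))}_{k,\lambda}\le C_R\norm{y-\bar y}_{k+2,\lambda},
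\end{equation}
with $C_R$ independent of $\lambda$.

Equation \eqref{wave} determines recursively the Taylor coefficients $y^{(j)}=\partial_s^jy(0)\in H^{k+2-j}(\Omega)$, $j\le k+2$, as continuous functions of $(f,u_0)$. By (F3) they have compact support when $f$ and $u_0$ do. By density, $y^{(j)}\in H^1_0(\Omega)$ for $j\le k+1$.

Let $\mathcal Y$ be the set of $y\in X^{k+2}$ with these coefficients and with $\norm y_{k+2,\lambda}\le R$. It is nonempty if $R$ is large, independently of $\lambda$: extend the $y^{(j)}$ to $\R^d$ and take $\sum_j\frac{s^j}{j!}\chi(s\langle D_x\rangle)y^{(j)}$. For $y\in\mathcal Y$ solve
$$\partial_s^2z-\cL z=\cN(y),\qquad z|_{\partial\Omega}=0,\qquad z(0)=u_0,\quad\partial_sz(0)=0 .$$
By induction, $z$ has the Taylor coefficients $y^{(j)}$, so the compatibility conditions hold. Apply the energy estimate to $\partial_s^jz$ for $j\le k+1$. Then apply elliptic regularity to $\cL\partial_s^jz=\partial_s^{j+2}z-\partial_s^j\cN(y)$ for $j=k,\dots,0$. This gives $z\in X^{k+2}$ and
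$$|z(s)|_{k+2}\le C|z(0)|_{k+2}+C\int_0^s|\partial_s\cN(y)(\sigma)|_k\,d\sigma .$$
The same estimate holds for differences. By \eqref{lip}, the map $y\mapsto z$ is a contraction of $\mathcal Y$ if we choose first $R$ and then $\lambda$ large. This proves existence and the bound in $X^{k+2}$. It also proves uniqueness, since $R$ can be taken arbitrarily large. The bound for $\partial_\nu y$ is the hidden regularity estimate \cite{LLT}, applied to the finite energy solutions $\partial_s^jy$, $j\le k+1$. Part i) is proved.

\subsection{The diffusion equation}
\emph{An approximate solution.} Put $B_1=S^\gamma$. For $z\in C^1([0,S];H^{k-1}(\Omega))$ let
$$z^\sharp(b)=\frac d{db}\big[(Kz)(b^\delta)\big]=O(b^{\delta-1}),\qquad\cT z(\rho)=z(0)+\int_0^{B_1}e^{-\rho b}z^\sharp(b)\,db .$$
Let $\tilde z$ be a $C^1$ extension of $z$ whose derivative grows at most polynomially. Integration by parts in \eqref{sub} gives $\cS\tilde z=\cT z+O(e^{-B_1\re\rho})$ for complex $\rho$ with $\re\rho\ge1$.

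If $z_1,z_2\in X^k$ vanish at $s=0$, then $(z_1\oc z_2)^\sharp=z_1^\sharp*z_2^\sharp$ on $(0,B_1)$. For polynomials this follows from $\cS(z_1\oc z_2)=\cS z_1\cS z_2$, and in general by density. Given $\epsilon>0$, choose $\lambda$ so that $\int_0^{B_1}e^{-\lambda b}\norm{h^\sharp}_{H^{k-1}}db\le\epsilon$, with $h$ as in \eqref{series}. The difference $(\cT h)^l-\cT(h^{\oc l})$ is an integral over the region $b_1+\dots+b_{|l|}>B_1$. Its $H^{k-1}$ norm is thus at most $(C\epsilon)^{|l|}e^{-B_1(\re\rho-\lambda)}$ for $\re\rho\ge\lambda$. Fix $\epsilon$ small and sum over $l$. For $U=\cS(\chi y)$, we find that
$$\mathsf r:=\partial_t^\alpha U-F(x,f,t^\alpha,JU)=\cS\big(\partial_s^2(\chi y)\big)-F(x,f,t^\alpha,JU)$$
is holomorphic in $\rho$ and is $O(e^{-B_1\re\rho})$ in $H^{k-1}(\Omega)$, for large $\re\rho$. Likewise $JU-Ju_0=O((\re\rho)^{-\delta})$ in $H^{k-1}(\Omega)$. Cauchy's inequalities in $\rho$ then give, for each $j$ and small $t$,
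\begin{equation}\label{res}
\norm{\partial_t^j\mathsf r}_{H^{k-1}}\lesssim e^{-B_1\rho(t)/2},\qquad\norm{(t\partial_t)^j(JU-Ju_0)}_{H^{k-1}}\lesssim t^\beta .
\end{equation}

\emph{Correction.} Let $n_0=\lfloor(d+1)/2\rfloor+1$, so that $H^{k-1}(\Omega)\subset C^{n_0}(\overline\Omega)$. Let $Z_T$ be the space of functions in $H^{n_0}((-\infty,T)\times\Omega)$ that vanish for $t<0$. Uniformly in $T\le1$, it is an algebra and it embeds in a H\"older space.

For large $\re p$, the Dirichlet solution of $(p^\alpha-\cL)v=\phi$ satisfies $\norm v_{H^2}+|p|^\alpha\norm v_{L^2}\lesssim\norm\phi_{L^2}$. Elliptic regularity and induction give
$$\norm v_{H^{j+2}}\lesssim\sum_{i\le j}|p|^{j-i}\norm\phi_{H^i},\qquad j\le n_0 .$$
By the Paley--Wiener theorem and reflection across $t=T$, the causal map $\phi\mapsto Je$, where $e=(\partial_t^\alpha-\cL)^{-1}\phi$, is bounded on $Z_T$, uniformly in $T\le1$.

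Put $a_l=\frac1{l!}\partial_\xi^lF(x,f,t^\alpha,JU)$. Then $u=U+e$ solves \eqref{ibvp} if
$$\phi=-\mathsf r+\sum_{|l|=1}(a_l-a_l|_{t=0})(Je)^l+\sum_{|l|\ge2}a_l(Je)^l .$$
By \eqref{res} and Hardy's inequality, $a_l$ is a multiplier of $Z_T$ of norm at most $C^{|l|+1}$. For $|l|=1$, the multiplier $a_l-a_l|_{t=0}$ has norm $O(T^\beta)$. For $T\le T_0$ the right-hand side is therefore a contraction of a fixed small ball of $Z_T$, and its fixed point satisfies
$$\norm\phi_{Z_T}\le2\norm{\mathsf r}_{Z_T}\lesssim e^{-B_1\rho(T)/2}.$$
By causality we may take $T=t$ here, which gives the second bound in \eqref{approx}. The first bound and the H\"older continuity follow, since $J(\chi y)$ is Lipschitz in $s$ and equals $Ju_0+O(s^2)$.

\emph{Uniqueness.} We use the following maximum principle. Let $V$, with the regularity of a solution and $V(0)=0$, satisfy $\partial_t^\alpha V=\sum_{|\kappa|\le2}b_\kappa\partial^\kappa V$ in $(0,t_1)\times\Omega'$, where the operator on the right is elliptic with bounded coefficients. If $t_1$ is small, then
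\begin{equation}\label{mp}
\sup_{(0,t_1)\times\Omega'}|V|\le2\sup_{(0,t_1)\times\partial\Omega'}|V| .
\end{equation}
This is classical for $\alpha=1$. For $\alpha<1$, at an interior positive maximum one has $\partial_t^\alpha V\ge t^{-\alpha}V/\Gamma(1-\alpha)$ (see \cite{Lu}, and \cite{Va} for this regularity class), which contradicts the equation when $t$ is small. Applying \eqref{mp} to the difference of two solutions, starting from the last time up to which they agree, proves uniqueness. \qed

\section{Unique continuation}

We first recall the identity behind the Carleman estimates of \cite{FI,BY}. Let $G$ be either $g$ or $g-ds^2$, with scalar product $\langle\cdot,\cdot\rangle$ and Laplacian $\Box$. Let $\ell,h$ be real functions, and let $V=e^\ell z$ vanish on the lateral boundary and have compact support in $s$. Put
$$P_1V=\Box V+\langle\nabla\ell,\nabla\ell\rangle V,\qquad P_2V=-2\langle\nabla\ell,\nabla V\rangle-(\Box\ell+h)V,$$
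so that $P_1V+P_2V=e^\ell\Box z-hV$. Integration by parts gives
\begin{align}\label{id}
\int P_1V\,P_2V={}&\int(2\Hess\ell+hG)(\nabla V,\nabla V)+\int(2\Hess\ell-hG)(\nabla\ell,\nabla\ell)V^2\\
&+\int V\langle\nabla(\Box\ell+h),\nabla V\rangle-\int_{\partial}\partial_{\nu_g}\ell\,(\partial_{\nu_g}V)^2 .\nonumber
\end{align}
Our metrics $g$ are uniformly elliptic and bounded in $C^2$, so all constants below are uniform.

\subsection{Waves with memory}
\begin{theorem}\label{obs}
Assume \eqref{G}, and let $\Lambda'\supset\{\partial_{\nu_g}\psi>0\}$. Let $z\in C^3([0,S_0]\times\overline\Omega)$ vanish on $\partial\Omega$ and satisfy \eqref{hyp}, with $z(0)=0$ or $\partial_sz(0)=0$. Then
$$\norm{\nabla_{s,x}z(0)}_{L^2(\Omega)}\lesssim\norm{\partial_\nu z}_{L^2((0,S_0)\times\Lambda')}.$$
\end{theorem}

\begin{proof}
Let $\Psi=\psi-s^2/2$ and $\varphi=e^{8\Psi}$. For large $\tau$, denote by $\norm\cdot_\sigma$ the norm of $L^2((0,\sigma)\times\Omega;e^{2\tau\varphi}ds\,dx)$.

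\emph{Step 1: the memory terms.} The relation $\preceq$ implies the corresponding $L^2$ inequality with any weight that is nonincreasing in $s$, by the layer cake formula. Since $-\partial_s\varphi\ge2cs$ for some $c>0$,
$$e^{\tau\varphi(s,x)}\le e^{-c\tau(s^2-s'^2)}e^{\tau\varphi(s',x)},\qquad 0\le s'\le s .$$
Put $s_\tau=s+\tau^{-1/2}$. The last inequality shows that $s_\tau e^{\tau\varphi}$ is comparable to a nonincreasing function of $s$, uniformly in $\tau$. Schur's test for the kernel $s_\tau e^{-c\tau(s^2-s'^2)}1_{s'<s}$ also gives
\begin{equation}\label{hardy}
\Big\|s_\tau\int_0^sq\Big\|_\sigma\lesssim\tau^{-1}\norm q_\sigma .
\end{equation}
Let $v=\int_0^sz$. It vanishes on $\partial\Omega$, and $\Delta_gv=\partial_sz-\partial_sz(0)-\int_0^sPz$. Apply the $H^2$ elliptic estimate to $e^{\tau\varphi}v$ at each $s$, and then \eqref{hardy}:
\begin{align*}
\norm{sH_2}_\sigma&\lesssim\norm{s_\tau\nabla_x^2v}_\sigma\lesssim\norm{s_\tau\Delta_gv}_\sigma+\tau^2\norm{s_\tau v}_\sigma\\
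&\lesssim\norm{\partial_sz}_\sigma+\norm{\partial_sz(0)}_\sigma+\tau^{-1}\norm{Pz}_\sigma+\tau\norm z_\sigma .
\end{align*}
For large $\tau$ and all $\sigma\le S_0$, it follows that
\begin{equation}\label{Pz}
\norm{Pz}_\sigma\lesssim\norm{\nabla_{s,x}z}_\sigma+\tau\norm z_\sigma+\norm{\partial_sz(0)}_\sigma .
\end{equation}
Let $E(s)=\norm{\nabla_{s,x}z(s)}^2_{L^2(\Omega)}$. With one fixed $\tau$ in \eqref{Pz}, the energy identity and Gronwall's lemma give $E(s)\lesssim E(0)$ on $[0,S_0]$.

\emph{Step 2: the Carleman estimate.} In \eqref{id} take $G=g-ds^2$, $\ell=\tau\varphi$ and $h=-32\tau\varphi$. By \eqref{G}, we have $2\Hess\Psi-4G\ge2(g+ds^2)$. Hence
$$2\Hess\ell+hG\ge16\tau\varphi\,(g+ds^2).$$
With $X=\langle\nabla\Psi,\nabla\Psi\rangle$, the coefficient of $V^2$ equals
$$(8\tau\varphi)^3\big[(2\Hess\Psi-4G)(\nabla\Psi,\nabla\Psi)+16X^2+8X\big]\ge(8\tau\varphi)^3 .$$
The third integral in \eqref{id} and the term $hV$ are absorbed for large $\tau$. The boundary term is nonnegative outside $\Lambda'$.

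Extend $z$ to $s<0$ as an odd function if $z(0)=0$, and as an even function otherwise. The extension is in $H^2$. Multiply it by an even cutoff $\chi_1(s)$, equal to $1$ for $|s|\le S_0-1$ and supported in $|s|<S_0$. Let $\varphi_+=\min_x\varphi(0,x)$. By the choice of $S_0$, we have $\varphi\le\varphi_+/2$ for $|s|\ge S_0-1$. Writing $\mathcal D$ for the squared norm of the flux and using Step 1, we obtain
$$I:=\tau\norm{\nabla_{s,x}z}_{S_0}^2+\tau^3\norm z^2_{S_0}\lesssim\norm{Pz}_{S_0}^2+\tau^3e^{\tau\varphi_+}E(0)+e^{C\tau}\mathcal D .$$

\emph{Step 3: conclusion.} Multiplying $Pz$ by $\chi_1e^{2\tau\varphi}\partial_sz$ and integrating over $s>0$ gives
$$I_0:=\int_\Omega e^{2\tau\varphi(0,x)}|\nabla_{s,x}z(0)|^2dx\lesssim I+\norm{Pz}^2_{S_0}.$$
Since $\int_0^\infty e^{-2c\tau s^2}ds\lesssim\tau^{-1/2}$, \eqref{Pz} yields $\norm{Pz}_{S_0}^2\lesssim\tau^{-1}I+\tau^{-1/2}I_0$. For large $\tau$ we deduce
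$$e^{2\tau\varphi_+}E(0)\le I_0\lesssim\tau^3e^{\tau\varphi_+}E(0)+e^{C\tau}\mathcal D .$$
Fixing $\tau$ large enough completes the proof.
\end{proof}

\subsection{Continuation along the boundary}
The next lemma is a short-time quantitative form of unique continuation with zero initial data, compare \cite{LN}.

\begin{lemma}\label{collar}
In case {\rm(b)}, for small $\varepsilon$ there is $t_1\asymp|\ln\varepsilon|^{-1/(2\alpha)}$ such that $|\nabla W|\lesssim\varepsilon^{\theta_0}$ on $(0,t_1)\times\partial\Omega$, with a fixed $\theta_0>0$.
\end{lemma}

\begin{proof}
Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and let $\cO=\{x\in\Omega:d(x)<d_0\}$ be a smooth collar with $d_0\le1/M$. In $\cO$ we have $W(0)=0$ and, by \eqref{approx},
$$\partial_t^\alpha W-\Delta_gW=\sum_{|\kappa|\le2}b_\kappa\partial^\kappa W,\qquad b_\kappa=O(1),\qquad b_\kappa=O(t^\alpha)\ \text{ if }|\kappa|=2 .$$
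Enlarge each component of $\cO$ through $\Lambda$, and apply \cite[Lemma 1.1]{FI} with the critical points placed in the added part. This gives a smooth $\psi_1$ without critical points in $\overline\cO$, positive in $\cO$ and zero on $\partial\cO\setminus\Lambda$.

In \eqref{id} take $G=g$, $\varphi=e^{\mu\psi_1}$, $\ell=\tau\varphi$ and $h=\tau\mu^2\varphi|\nabla\psi_1|_g^2$. For a large fixed $\mu$, the first two integrands are bounded below by $c\tau|\nabla V|^2$ and $c\tau^3|V|^2$. For $\re p>0$, subtract $(\re p^\alpha)V$ from $P_1V$ and $i(\im p^\alpha)V$ from $P_2V$. This only adds $\re p^\alpha\int h|V|^2\ge0$ to $\re\int P_1V\overline{P_2V}$. Together with $\norm V_{H^2}\lesssim\norm{(p^\alpha-\Delta_g)V}_{L^2}$, we get, uniformly in $p$ and for large $\tau$,
\begin{equation}\label{ell}
\sum_{|\kappa|\le2}\tau^{\frac32-|\kappa|}\norm{e^{\tau\varphi}\partial^\kappa z}_{L^2(\cO)}\lesssim\norm{e^{\tau\varphi}(p^\alpha-\Delta_g)z}_{L^2(\cO)}+e^{C\tau}\norm{\partial_\nu z}_{L^2(\Lambda)}
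\end{equation}
for all $z\in H^2\cap H^1_0(\cO)$ vanishing near $\{d=d_0\}$.

Let $\cO'=\{d_0/4<d<3d_0/4\}$ and choose $c_2>0$ with $\varphi\ge1+3c_2$ on $\cO'$. Take a cutoff $\chi_2(x)$ that equals $1$ for $d\le3d_0/4$, vanishes near $\{d=d_0\}$, and varies only where $\varphi\le1+c_2$. Let $t_0=c_3\tau^{-1/(2\alpha)}$, and let $\chi_3(t)$ be a cutoff at scale $t_0$, equal to $1$ on $[0,t_0]$ and to $0$ beyond $2t_0$. The commutator $[\partial_t^\alpha,\chi_3]W$ vanishes for $t<t_0$ and is $O(t_0^{-\alpha})$.

Apply \eqref{ell} to the Laplace transform of $\chi_2\chi_3W$ on the line $\re p=\sigma:=\tau\max\varphi/t_0$, and use Plancherel's theorem. If $c_3$ is small, then so is $\tau^{1/2}t_0^\alpha$, and the terms with $b_\kappa$ are absorbed. Thus
$$\norm{e^{\tau\varphi-\sigma t}\chi_2\chi_3W}_{L^2(\R_+\times\cO)}\lesssim e^{(1+c_2)\tau}+t_0^{-\alpha}+e^{C\tau}\varepsilon .$$
For $t\le t_1:=c_2t_0/\max\varphi$, the weight is at least $e^{(1+2c_2)\tau}$ on $\cO'$. With $\tau=|\ln\varepsilon|/(2C)$, the norm of $W$ in $L^2((0,t_1)\times\cO')$ is therefore bounded by a constant times a positive power of $\varepsilon$. By H\"older continuity, the same is true of $\sup|W|$ on $(0,t_1)\times\{d=d_0/2\}$. By \eqref{mp} it is true on $(0,t_1)\times\{d<d_0/2\}$. Interpolation with the $C^2$ bound in \eqref{approx} gives the result.
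\end{proof}

\subsection{Inversion of the subordination operator}
As in \cite{KST}, we use the two-constants theorem. Combining it with a dilation argument avoids any loss in the exponent.

\begin{lemma}\label{inversion}
Let $\mathcal H$ be a Hilbert space, and let $h$ be supported in $[0,2S]$ with $\norm h_{H^{k+1}(\R_+;\mathcal H)}\le1$. Let $B=4S_0^\gamma/\beta$ and $\rho(t_N)=N$, with $N$ large. If $\norm{\cS h}_{L^2(0,t_N;\mathcal H)}\le e^{-BN}$, then
$$\norm h_{L^2(0,S_0;\mathcal H)}\lesssim N^{-(k+1)}.$$
\end{lemma}

\begin{proof}
Put $B_0=S_0^\gamma$ and $H(b)=(Kh)(b^\delta)$. Then $\int_0^\infty\norm{H'}\,db\lesssim1$, so
$$\mathcal G(\rho):=\cS h=H(0)+\int_0^\infty e^{-\rho b}H'(b)\,db$$
is holomorphic for $\re\rho>0$, and bounded and continuous for $\re\rho\ge0$. Since $h$ is Lipschitz, $\cS h$ is $\beta$-H\"older in $t$. Averaging over intervals of length $e^{-BN}$ gives $\norm{\mathcal G(\rho)}\lesssim e^{-\beta BN}=e^{-4B_0N}$ for $\rho\ge N$.

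For every $a\in(0,1]$, the function $\mathcal G(\rho/a)$ satisfies the same bounds. The harmonic measure of the slit $[N,\infty)$ in the right half-plane is $\frac2\pi\re\arcsin(\rho/N)$. On $|\rho|=N/2$ it is at least $\re\rho/(2N)$. The two-constants theorem gives
\begin{equation}\label{two}
\norm{\mathcal G(\rho/a)}\lesssim e^{-2B_0\re\rho}\qquad\text{on }\mathcal C,
\end{equation}
where $\mathcal C$ consists of the half-circle $|\rho|=N/2$, $\re\rho\ge0$, and the two imaginary half-lines $|\rho|\ge N/2$.

Take $\phi\in C_c^\infty((B_0,2B_0))$ with $\int\phi\,db/b=1$. Let $r=-\frac12+i\eta$ with $|\eta|\le B_0N/4$, and put $\Phi(\rho)=\int e^{\rho b}\phi(b)b^{-\delta r}\,db/b$. For $\rho\in\mathcal C$, the derivative of the phase $\rho b-i\delta\eta\ln b$ has modulus at least $|\rho|/2$. Repeated integration by parts gives $|\Phi(\rho)|\le C_j|\rho|^{-j}e^{2B_0\re\rho}$ for every $j$. By Laplace inversion, a shift of contour and \eqref{two},
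$$\int H(ab)\phi(b)b^{-\delta r}\frac{db}b=\frac1{2\pi i}\int_{\mathcal C}\mathcal G(\rho/a)\Phi(\rho)\frac{d\rho}\rho=O(N^{-j}),$$
uniformly in $a$ and $\eta$. Multiply by $a^{-\delta r}$ and integrate against $da/a$ over $(0,1)$. With
$$\phi_0(b)=\int_b^\infty\phi(b')\frac{db'}{b'},\qquad Z(s)=\phi_0(s^\gamma)Kh(s),$$
we obtain, for every $j$,
\begin{equation}\label{low}
\hat Z(r):=\int_0^\infty Z(s)s^{-r}\frac{ds}s=O(N^{-j}),\qquad|\eta|\le B_0N/4 .
\end{equation}

Let $\norm Z_{(\sigma)}$ be the $L^2(d\eta)$ norm of $\langle\eta\rangle^\sigma\hat Z(-\frac12+i\eta)$. It is the $H^\sigma(\R)$ norm of $x\mapsto e^{x/2}Z(e^x)$. Hence $\norm\cdot_{(0)}$ is a multiple of the $L^2(ds)$ norm, $\norm h_{(k+1)}\lesssim1$, and multiplication by $\phi_0(s^\gamma)$ is bounded for each of these norms. The operator $K$ multiplies $\hat h$ by $n(r)$, and $|n(r)|\asymp\langle\eta\rangle^{-1/2}$ by Stirling's formula. Therefore $h_0:=K^{-1}Z$ satisfies $\norm{h_0}_{(k+1)}\lesssim1$. Splitting the $\eta$-integral at $|\eta|=B_0N/4$ and using \eqref{low}, we get $\norm{h_0}_{(0)}\lesssim N^{-(k+1)}$.

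Finally, \eqref{invK} shows that $K^{-1}Z=(1+D)\int_0^1Z(\omega(\vartheta)s)\,d\vartheta$, with $\omega\le1$. Since $Z=Kh$ on $(0,S_0)$, we have $h_0=h$ on $(0,S_0)$.
\end{proof}

\end{document}
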